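\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\ope}[1]{\widehat{#1}}
\newcommand{\A}{\ope{A}}
\newcommand{\ham}{\ope{H}}
\newcommand{\Y}{\ope{Y}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\proof}{\noindent{\it Proof.}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the accuracy of the Gaussian ensemble in coarse grained quantum statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a coarse grained quantum ensemble can be approximated by a Gaussian one. Lukkarinen proved, under three conditions on the spectrum, that the relative error of a trace is $O(\Lambda^{-3/(1+c)})$ at large coarse graining scales $\Lambda$, where $c\ge0$ measures the growth of the density of states. By fitting the Gaussian at the saddle point, we improve this to $O(\Lambda^{-3})$ for every $c$, and in trace norm. We then show that the cubic rate holds at all but a fraction $\vep$ of the scales, or of the energies, with none of the three conditions. The constant is of order $\vep^{-3/2}$ and is independent of the Hamiltonian, so that the result applies in the thermodynamical limit. Explicit examples show that both exponents are optimal and that the exceptional sets are unavoidable.
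\end{abstract}

\pacs{05.30.Ch, 03.65.Db}

\maketitle

\section{Introduction}

An equilibrium ensemble can contain as many parameters as the system has energy levels, but in practice only a few of them seem to matter. One explanation, due to Lukkarinen \cite{luk}, is that coarse graining the energy drives the ensemble towards the two-parameter Gaussian ensemble \cite{het,luk0}. His theorem concerns a single trace, for a fixed system with a sufficiently regular spectrum, in a limit which takes the temperature to infinity. Its rate also gets worse the faster the density of states grows. We shall show that all of these restrictions can be lifted, and we shall find the best rate which remains true.

Later work has approached related questions from two sides. The Gaussian ensemble and its relatives have been analysed in the thermodynamical limit \cite{cett,ys}, and the equivalence of ensembles has been proven for local or additive observables of quantum lattice systems \cite{mamw,bc,tas,ks}. These results use a limiting entropy density or the structure of the interaction, and they do not estimate the distance between the full density matrices. On the other side, coarse graining is a heat flow, whose approach to a Gaussian is governed by moments \cite{dz,wb}. Chen and Niles-Weed \cite{cnw} have found the exact asymptotics in total variation, which in our terms is the case of a constant density of states. For a rapidly growing density of states the ensemble lives far in the tail of the heat kernel, where the usual convergence in relative error fails \cite{vaz}. As far as we know, theorem 1 of \cite{luk} has remained the strongest result in that case.

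We recall the earlier theorem in section \ref{sec:prel} and describe our results in a simple setting in section \ref{sec:over}. Section \ref{sec:sp} gives a bound which is valid at every finite scale, and section \ref{sec:arb} removes the regularity conditions altogether. Optimality is the subject of section \ref{sec:opt}, and two applications are given in section \ref{sec:appl}. The proofs are in the appendices.

\section{Preliminaries on coarse grained ensembles}\label{sec:prel}

We use the framework of \cite{luk}. Let $\ham$ have eigenvalues $E_i$ and an orthonormal eigenbasis $\psi_i$. Let $g$ be an increasing reparametrization of the energy and put $\Y=g(\ham)$. A positive observable $\A$ defines the measure $\mu=\sum_i\mean{\psi_i|\A|\psi_i}\,\delta_{g(E_i)}$, for which $\Tr[\A\varphi(\Y)]=\int\varphi\,\rmd\mu$. An ensemble proportional to $F(\ham)$ defines the {\em fluctuation spectrum} $\nu(\rmd x)=F(g^{-1}(x))\,\rmd x$.

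We allow $\mu$ and $\nu$ to be any non-zero positive measures, with $\nu$ not concentrated at one point, such that for some $\beta_-\le0<\beta_+$ the following hold.
\begin{description}
\item[B1.] $Z(\beta)=\int\rme^{-\beta y}\mu(\rmd y)<\infty$ for all $\beta>\beta_-$.
\item[B2.] $\bar F(\beta)=\int\rme^{\beta x}\nu(\rmd x)<\infty$ for all $\beta<\beta_+$.
\end{description}
These are assumed throughout. In \cite{luk}, $\nu$ is also required to be smooth.

Write $\mean{\cdot}_\beta$ for the average in the canonical distribution $\rme^{-\beta y}\mu(\rmd y)/Z(\beta)$, and $\bar g(\beta)$ and $\sigma^2(\beta)$ for its mean and variance. Similarly, let $a(\beta)$ and $b^2(\beta)$ be the mean and variance of $\nu_\beta(\rmd x)=\rme^{\beta x}\nu(\rmd x)/\bar F(\beta)$, and let $\kappa$ be the third central moment of $\nu_0$. We measure the width of $\nu_\beta$ by the smallest $\ell=\ell(\beta)$ for which
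\begin{equation}\label{e:ell}
\int\rme^{|x-a(\beta)|/\ell}\,\nu_\beta(\rmd x)\le\rme .
\end{equation}
It never exceeds the diameter of the support of $\nu$, and by B2 it is bounded near $\beta=0$.

Let $G_s$ be the centred Gaussian density with standard deviation $s$. Coarse graining to the scale $\Lambda$ replaces $F(\ham)$ by $f_\Lambda(\Y)$, where
\[
f_\Lambda(y)=\int G_\Lambda(y-x)\,\nu(\rmd x).
\]
The regularity conditions of \cite{luk} are the following.
\begin{description}
\item[G1.] $a(0)<\lim_{\beta\to0^+}\bar g(\beta)$.
\item[G2.] For some $c\ge0$, $\bar g(\beta)=O(\beta^{-1-2c})$ as $\beta\to0^+$.
\item[G3.] $\beta\sigma^2(\beta)/\bar g(\beta)=O(1)$ as $\beta\to0^+$.
\end{description}
Theorem 1 of \cite{luk} states that, if all three hold, then as $\Lambda\to\infty$
\begin{equation}\label{e:old}
\fl \Tr[\A f_\Lambda(\Y)]=\bar F(0)\Tr\bigl[\A\,G_{\sqrt{b^2(0)+\Lambda^2}}(\Y-a(0))\bigr]\bigl(1+O(\Lambda^{-3/(1+c)})\bigr),
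\end{equation}
and that the same is true with $c=0$ whenever $\beta_-<0$.

In what follows $C$ always denotes an absolute constant, not necessarily the same at each occurrence. Constants implied by $O(\cdot)$ may depend on $\mu$ and $\nu$.

\section{An overview of the results for bounded energy fluctuations}\label{sec:over}

It is useful to have a concrete case in mind before the general statements. Take $g(E)=E$ and $\A=\ope{1}$, and let the fluctuation spectrum be supported in $[E-w,E+w]$, as it is for a microcanonical shell. Let $\ope\rho$ be the coarse grained density matrix.

Our first result gives an explicit Gaussian density matrix $\ope\gamma$ for which
\begin{equation}\label{e:ov1}
\|\ope\rho-\ope\gamma\|_1\le Cw^3\left(\frac1\Lambda+\frac{\sigma}{\Lambda^2}\right)^3 ,
\end{equation}
where $\sigma$ is evaluated at the saddle point. The bound is in trace norm, so one Gaussian ensemble serves for all bounded observables. Under G1 and G3 we have $\sigma=O(\Lambda)$, and the error is $O(\Lambda^{-3})$ whatever the value of $c$. For $N$ particles with $\sigma^2\propto N$ and a fixed $w$, the error is small as soon as $\Lambda\gg N^{1/4}$.

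Our second result removes $\sigma$ from the bound. Let $\ham$ be {\em any} Hermitian matrix, of any dimension. Then for all energies $E$ between its extreme eigenvalues, apart from a fraction $\vep$ of them, there is an explicit Gaussian $\ope\gamma$ with
\begin{equation}\label{e:ov2}
\|\ope\rho-\ope\gamma\|_1\le C\vep^{-3/2}(w/\Lambda)^3 .
\end{equation}
The scale $\Lambda$ therefore need not grow with the system at all. Long-range interactions, phase coexistence and non-concave entropies are all allowed. Neither (\ref{e:ov1}) nor (\ref{e:ov2}) can be improved by more than a constant factor.

\section{The saddle point Gaussian approximation}\label{sec:sp}

\subsection{Approximation at a finite scale}

The Gaussian in (\ref{e:old}) matches $\ln\bar F$ to second order at the origin. We shall match it at a general point $\beta<\beta_+$ instead, which is the exponential tilting familiar from saddle point methods in statistics \cite{dan}. With $a=a(\beta)$ and $b=b(\beta)$, this replaces $\nu$ by $\bar F(\beta)\rme^{-\beta x}G_b(x-a)\,\rmd x$, and hence $f_\Lambda$ by
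\begin{equation}\label{e:Gam}
\Gamma_{\beta,\Lambda}(y)=\bar F(\beta)\,\rme^{-\beta a+\beta^2b^2/2}\,G_{\sqrt{b^2+\Lambda^2}}(y-a+\beta b^2).
\end{equation}
The choice $\beta=0$ gives back the Gaussian of (\ref{e:old}). We measure the error by
\begin{equation}\label{e:err}
\Err(\beta,\Lambda)=\frac{\int|f_\Lambda-\Gamma_{\beta,\Lambda}|\,\rmd\mu}{\min\{\int f_\Lambda\,\rmd\mu,\ \int\Gamma_{\beta,\Lambda}\,\rmd\mu\}} .
\end{equation}
This dominates the relative error of the trace, and it allows no cancellation between different energies. If $\A=\ope1$, the density matrices $\ope\rho\propto f_\Lambda(\Y)$ and $\ope\gamma_\beta\propto\Gamma_{\beta,\Lambda}(\Y)$ satisfy
\begin{equation}\label{e:trn}
\|\ope\rho-\ope\gamma_\beta\|_1\le2\Err(\beta,\Lambda).
\end{equation}

The saddle point equation of the coarse grained trace is \cite{luk}
\begin{equation}\label{e:sp}
\Lambda^2\beta+a(\beta)-\bar g(\beta)=0 .
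\end{equation}
Its left hand side is strictly increasing on $(\beta_-,\beta_+)$. We denote the solution, when there is one, by $\beta_\Lambda$. All results of this section are proven in \ref{app:A}.

\begin{theorem}\label{th:main}
Let $\Lambda>0$, $\beta<\beta_+$ and $\ell=\ell(\beta)$.
\begin{enumerate}
\item Suppose that $\eta\ell\le1/4$ and that, for some $p>\beta_-$,
\begin{equation}\label{e:eta}
\eta\ge\frac1\Lambda+|p-\beta|+\frac{\mean{|y-a(\beta)-p\Lambda^2|}_p}{\Lambda^2}.
\end{equation}
Then $\Err(\beta,\Lambda)\le C(\eta\ell)^3$. For $\beta=\beta_\Lambda$, condition (\ref{e:eta}) holds with $\eta=\Lambda^{-1}+\sigma(\beta)\Lambda^{-2}$.
\item Let $\beta=\beta_\Lambda$, and let $\Delta$ be the supremum distance between the distribution function of $\mean{\cdot}_\beta$ and the normal one with the same mean and variance. If $\Lambda\ge\max\{8\ell,6\sigma(\beta)\Delta\}$, then $\Err(\beta,\Lambda)\le C(\ell/\Lambda)^3$.
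\end{enumerate}
\end{theorem}

\subsection{The large scale limit}

\begin{corollary}\label{th:large}
The following hold as $\Lambda\to\infty$.
\begin{enumerate}
\item Without any of the conditions G1--G3, $\Err(0,\Lambda)\to0$.
\item G2 alone implies $\Err(0,\Lambda)=O(\Lambda^{-3/(1+c)})$.
\item G1 and G3 imply that $\beta_\Lambda$ exists, tends to zero, and $\Err(\beta_\Lambda,\Lambda)=O(\Lambda^{-3})$.
\item If G1 and G3 hold and $\Lambda\beta_\Lambda\to\infty$, then
\begin{equation}\label{e:exact}
\frac{\Tr[\A f_\Lambda(\Y)]}{\Tr[\A\,\Gamma_{0,\Lambda}(\Y)]}=1+\frac{\kappa}{6}\beta_\Lambda^3+o(\beta_\Lambda^3).
\end{equation}
\end{enumerate}
\end{corollary}

If $\beta_-<0$, then G2 holds with $c=0$. Part (ii) thus contains both cases of (\ref{e:old}), in a stronger norm and without G1 and G3. Part (iii) improves the rate whenever $c>0$.

Part (iv) shows that, for $\kappa\ne0$, this improvement is out of reach of the fixed parameters, whose true error is then much larger than $\Lambda^{-3}$. The optimality statement of \cite{luk} is not contradicted, since it compares only parameters which are independent of $\Lambda$. Ours depend on $\Lambda$ and on the system through the single number $\beta_\Lambda$.

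\subsection{Higher order approximations}

Any power of $\eta$ can be reached by mixing a few Gaussian ensembles. Replace $\nu_\beta$ by its $k$-point Gauss quadrature rule $\sum_jw_j\delta_{x_j}$, as has been done for the heat equation and for Gaussian mixtures \cite{kn,wy}. If $\nu_\beta$ has at most $k$ points in its support, leave it unchanged.

\begin{corollary}\label{th:high}
Let $k\ge2$, and replace $\Gamma_{\beta,\Lambda}(y)$ in (\ref{e:err}) by $\bar F(\beta)\sum_jw_j\rme^{-\beta x_j}G_\Lambda(y-x_j)$. Under the assumptions of theorem \ref{th:main}(i), the error is then at most $C_k(\eta\ell)^{2k}$, where $C_k$ depends only on $k$.
\end{corollary}

\section{Systems with an arbitrary spectrum}\label{sec:arb}

The canonical variance can be much larger than $\Lambda^2$, for instance in a large system or at a first order transition. We then work with the coarse grained entropy
\begin{equation}\label{e:S}
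S(x)=\ln\Tr[\A\,G_\Lambda(\Y-x)],
\end{equation}
and take $\beta$ in (\ref{e:Gam}) to be its derivative. The function $m(x)=x+\Lambda^2S'(x)$ is the mean of $\Y$ in the Gaussian ensemble centred at $x$, and $\Lambda^2m'(x)$ is the variance.

Since the variance is the derivative of a monotone function, it cannot be large for many values of $x$. Averaging over a parameter in this way is a well-known device, for example in spin glass theory \cite{gg}. A variance bound does not suffice for a cubic estimate, and we shall use the Hardy--Littlewood maximal inequality \cite{hl} to obtain exponential moments. The details are in \ref{app:B}.

\subsection{Typical energies}

Let $\A=\ope1$, let $I$ be a compact interval of length $|I|>0$, and let $K\ge1$ satisfy
\begin{equation}\label{e:K}
m(x_2)-m(x_1)\le K(x_2-x_1)\quad\mbox{whenever }[x_1,x_2]\supset I .
\end{equation}
This only asks that $I$ is not too short. If $I$ contains the spectrum of $\Y$, we can take $K=1$, because $m$ takes its values in $I$. If the spectrum is unbounded above and has its lowest eigenvalue at zero, we can take $K=6$ for $I=[0,E_*]$, provided that for some $p>0$
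\begin{equation}\label{e:K6}
E_*\ge p\Lambda^2\quad\mbox{and}\quad E_*^2\ge\Lambda^2\ln Z(p).
\end{equation}
For $N$ particles with $\ln Z(p)$ of order $N$ and a fixed $\Lambda$, it is enough that $E_*$ is of order $\sqrt N$.

\begin{theorem}\label{th:energy}
Let $\Lambda>0$ and $0<\vep<1$, and assume (\ref{e:K}). There is a set $B\subset I$ of measure at most $\vep|I|$ with the following property. For every $E\in I\setminus B$, every $w>0$ and every fluctuation spectrum supported in $[E-w,E+w]$,
\[
\|\ope\rho-\ope\gamma_\beta\|_1\le C\left(\frac K\vep\right)^{3/2}\left(\frac w\Lambda\right)^3,\qquad\beta=S'(E).
\]
\end{theorem}

\subsection{Typical scales}

We now return to a general $\A$ and a fixed, possibly unbounded, fluctuation spectrum. The upper logarithmic density of a set $B$ of scales is the upper limit of $U^{-1}|\{u\in[0,U]:\rme^u\in B\}|$ as $U\to\infty$.

\begin{theorem}\label{th:scale}
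Assume only B1 and B2, and let $0<\vep<1$. For all $\Lambda$ outside a set of upper logarithmic density at most $\vep$,
\[
\Err(\beta,\Lambda)\le C\vep^{-3/2}\left(\frac{\ell(0)}{\Lambda}\right)^3,\qquad\beta=S'(a(0)).
\]
\end{theorem}
The system and the observable affect the value of $\beta$ and the exceptional set, but not the bound.

\section{Optimality of the bounds}\label{sec:opt}

Take $g(E)=E$ and $\A=\ope1$, and let $\nu$ be any probability measure on $[-w,w]$ with $\kappa\ne0$. Let $\Dist(E,\Lambda)$ be the infimum, over {\em all} $L$ and $s$, of the trace norm distance between the density matrices proportional to $f_\Lambda(\ham-E)$ and to $G_s(\ham-L)$. The next theorem is proven in \ref{app:C}.

\begin{theorem}\label{th:opt}
There is $\delta>0$, depending only on $\nu$, for which the following hold.
\begin{enumerate}
\item For the harmonic oscillator with eigenvalues $0,1,2,\ldots$, we have $\Dist(0,\Lambda)\ge\delta\Lambda^{-3}$ for all large $\Lambda$.
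\item Let $t\ge1$ and $\Lambda\ge\sqrt t/\delta$. There is a Hermitian matrix with spectrum in $I=[0,4\sqrt t\Lambda]$ and with $\sigma\le\frac32\sqrt t\Lambda$ at all temperatures, such that $\Dist(E,\Lambda)\ge\delta t^{3/2}\Lambda^{-3}$ on a fraction $1/(4t)$ of $I$.
\item For every $t\ge1$ there is a Hamiltonian satisfying B1 such that $\Dist(0,\Lambda)\ge\delta t^{3/2}\Lambda^{-3}$ on a set of scales of logarithmic density $1/(t\ln10)$.
\item For every $c>0$ there is a Hamiltonian satisfying B1, G1 and G2 such that $\Dist(0,\Lambda)\ge\delta\Lambda^{-3/(1+c)}$ for $\Lambda=10^k$ and all large integers $k$.
\end{enumerate}
\end{theorem}

By (i), no choice of Gaussian parameters improves on the power $\Lambda^{-3}$. By (ii), the dependence on $\sigma$ in theorem \ref{th:main} is optimal. Taking $t$ of order $1/\vep$ in (ii) and (iii) shows the same for the factor $\vep^{-3/2}$ in theorems \ref{th:energy} and \ref{th:scale}. Finally, (iv) shows that the rate in corollary \ref{th:large}(ii) is the best possible under G2, and that G3 cannot be dropped from corollary \ref{th:large}(iii).

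\section{Applications to fields and lattice systems}\label{sec:appl}

Consider first a free boson field with mode frequencies $1,2,3,\ldots$, and take $g(E)=E$ and $\A=\ope1$. Comparing the mode sums with integrals gives $\bar g(\beta)\sim\pi^2/(6\beta^2)$ and $\sigma^2(\beta)\sim\pi^2/(3\beta^3)$. Thus G1--G3 hold with $c=1/2$, and $\beta_\Lambda^3\sim\pi^2/(6\Lambda^2)$. By (\ref{e:exact}), the approximation (\ref{e:old}) has the relative error $\pi^2\kappa/(36\Lambda^2)+o(\Lambda^{-2})$, whereas the error of (\ref{e:Gam}) at the saddle point is $O(\Lambda^{-3})$. For black body radiation in three dimensions $c=3/2$, and the exponent improves from $6/5$ to $3$.

Consider next $N$ spins on a $D$-dimensional lattice, with uniformly bounded interactions of finite range. Theorem \ref{th:energy} applies with a $\Lambda$ independent of $N$, but it does not say which energies are exceptional. Away from criticality we can also treat a prescribed energy.

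Suppose that the Gibbs state at $\beta_\Lambda$ has the following two properties, with constants independent of $N$. Its energy variance is at least a constant times $N$. The covariance of any two operators of norm one, supported on sets $U$ and $V$, is at most a constant times $\min\{|U|,|V|\}\rme^{-{\rm dist}(U,V)/\xi}$. Then $\sigma^2$ is of order $N$, and the Berry--Esseen theorem of Cramer {\it et al} (theorem 2 of \cite{be}) bounds $\Delta$ by a constant times $N^{-1/2}(\ln N)^{2D}$. Theorem \ref{th:main}(ii) therefore gives the error $C(\ell/\Lambda)^3$ as soon as $\Lambda$ exceeds both $8\ell$ and a constant times $(\ln N)^{2D}$.

\section{Conclusions}

A coarse grained ensemble is Gaussian up to a cubic error, provided that the Gaussian is fitted at the temperature of the system. For a regular spectrum this is true at every large scale. For an arbitrary spectrum it is true at most scales and most energies, and we have found the optimal relation between the size of the error and the size of the exceptional set.

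As in \cite{luk}, the results concern the coarse grained ensemble. They carry over to the original ensemble only for observables which are insensitive to the coarse graining. We have not tried to optimize the absolute constants.

\appendix

\section{Proof of the approximation theorem and its corollaries}\label{app:A}

Completing the square gives, for every $p>\beta_-$, the relation between Gaussian and canonical traces used in \cite{luk,luk0},
\begin{equation}\label{e:sq}
\rme^{S(x)}=\rme^{px+p^2\Lambda^2/2}\,Z(p)\,\mean{G_\Lambda(y-x-p\Lambda^2)}_p .
\end{equation}
Hence $S$ is finite, and taking $0<p<\beta_+$ shows that the traces in (\ref{e:err}) are finite. The function $S(x)+x^2/(2\Lambda^2)$ is the logarithm of a Laplace transform, so it is smooth and convex.

The first lemma reduces every error estimate to an upper bound for $S$.

\begin{lemma}\label{l:1}
Let $\beta<\beta_+$, $0<h\le\Lambda$ and $n\ge3$. Let $x_0$ satisfy either $x_0=a(\beta)$ or $S'(x_0)=\beta$, and put
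\[
\omega(r)=\max_{|z|\le r}\,[S(x_0+z)-S(x_0)-\beta z].
\]
Let the random variable $x_0+X$ have the law $\nu_\beta$, and let $X'$ have the same moments as $X$ up to order $n-1$. Then the error (\ref{e:err}) of the approximation $\bar F(\beta)\,\E[\rme^{-\beta(x_0+X')}G_\Lambda(y-x_0-X')]$ is at most
\begin{equation}\label{e:l1}
\frac{2\rme}{h^n}\,\rme^{\E X^2/(2\Lambda^2)}\left(\E\bigl[|X|^n\rme^{\omega(|X|+h)}\bigr]+\E\bigl[|X'|^n\rme^{\omega(|X'|+h)}\bigr]\right).
\end{equation}
For $n=3$ and a normal $X'$, this approximation is $\Gamma_{\beta,\Lambda}$.
\end{lemma}

\proof
Let $q_x(y)=\rme^{-\beta x}G_\Lambda(y-x)$, which is entire in $x$. For real $x$ we have $\int q_x\,\rmd\mu=\rme^{S(x)-\beta x}$. The two functions to be compared are $\bar F(\beta)\E q_{x_0+X}=f_\Lambda$ and $\bar F(\beta)\E q_{x_0+X'}$.

For real $x,s,u$ we have $|q_{x+s+\rmi u}|=q_{x+s}\,\rme^{u^2/(2\Lambda^2)}$. Also, $q_{x+s}\,\rme^{s^2/(2\Lambda^2)}$ is the exponential of an affine function of $s$, so its maximum on $[-h,h]$ is at an end point. Thus $|q_{x+\zeta}|\le\rme\,(q_{x-h}+q_{x+h})$ on the circle $|\zeta|=h$. Cauchy's estimate gives, for every $j\ge0$,
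\begin{equation}\label{e:cauchy}
|\partial_x^jq_x|\le\rme\,j!\,h^{-j}\,(q_{x-h}+q_{x+h}).
\end{equation}

Expand $q_{x_0+z}$ in $z$ up to degree $n-1$. By (\ref{e:cauchy}) and the integral form of the remainder, the $L^1(\mu)$ norm of the remainder is at most
\[
2\rme\,(|z|/h)^n\,\rme^{S(x_0)-\beta x_0}\,\rme^{\omega(|z|+h)}.
\]
The Taylor polynomial has the same expectation for $z=X$ and $z=X'$, so this bounds the numerator of (\ref{e:err}).

For the denominator, convexity gives
\[
S(x_0+z)-S(x_0)-\beta z\ge(S'(x_0)-\beta)z-z^2/(2\Lambda^2).
\]
By assumption $(S'(x_0)-\beta)\E X=0$. Jensen's inequality then shows that both traces are at least $\bar F(\beta)\exp[S(x_0)-\beta x_0-\E X^2/(2\Lambda^2)]$, and (\ref{e:l1}) follows. \hfill$\square$

\begin{lemma}\label{l:2}
Let $p>\beta_-$, let $x_0$ be real and put $d=\mean{|y-x_0-p\Lambda^2|}_p$. Then for all real $z$,
\[
S(x_0+z)-S(x_0)-pz\le2\left(\frac1\Lambda+\frac d{\Lambda^2}\right)|z| .
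\]
\end{lemma}

\proof
Call the left hand side $T(z)$ and put $R=2(\Lambda+d)$. The average in (\ref{e:sq}) is at most $G_\Lambda(0)$ for every $x$. At $x=x_0$ it is at least $G_\Lambda(2d)/2$, by Markov's inequality. Hence, for all $z$,
\[
T(z)\le\ln2+2d^2/\Lambda^2\le R^2/(2\Lambda^2).
\]
This gives $T(z)\le R|z|/\Lambda^2$ for $|z|\ge R$. The convex function $T(z)+z^2/(2\Lambda^2)$ vanishes at $0$ and is at most $R^2/\Lambda^2$ at $\pm R$, which gives the same bound for $|z|\le R$. \hfill$\square$

\medskip\noindent{\it Proof of theorem \ref{th:main}.}
For (i), use lemma \ref{l:1} with $x_0=a(\beta)$, $h=1/\eta$, $n=3$ and $X'$ normal. Lemma \ref{l:2} gives $\omega(r)\le2\eta r$, and so
\begin{equation}\label{e:om}
\omega(|z|+h)\le2+|z|/(2\ell).
\end{equation}
By (\ref{e:ell}), $\E[|X|^3\rme^{|X|/(2\ell)}]\le C\ell^3$ and $b^2\le2(\rme-1)\ell^2$. The bound on $b$ gives the same estimate for $X'$, and also $\E X^2\le\Lambda^2$. Thus (\ref{e:l1}) is at most $C(\eta\ell)^3$. If $p=\beta=\beta_\Lambda$, the average in (\ref{e:eta}) equals $\mean{|y-\bar g|}_\beta\le\sigma$.

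Part (ii) follows from (i) if $\sigma\le\Lambda$. Otherwise put $s=(\sigma^2+\Lambda^2)^{1/2}\le\sqrt2\,\sigma$. The total variation of $G_\Lambda$ is $2G_\Lambda(0)$, so an integration by parts gives, for all $z$,
\[
\bigl|\mean{G_\Lambda(y-\bar g-z)}_\beta-G_s(z)\bigr|\le2\Delta G_\Lambda(0)=\frac{2\Delta s}{\Lambda}G_s(0)\le\frac12G_s(0).
\]
By (\ref{e:sq}) and (\ref{e:sp}), this implies $\omega\le\ln3$ for $x_0=a(\beta)$. Hence (\ref{e:om}) holds with $h=\Lambda$, and we conclude as before. \hfill$\square$

\medskip\noindent{\it Proof of corollary \ref{th:large}.}
Put $L=a(0)$. Then $\mean{|y-L|}_p=\bar g(p)-L+2\mean{(L-y)_+}_p$. The last average increases with $p$, because its derivative is the covariance of the two non-increasing functions $(L-y)_+$ and $-y$. Let $\eta_0(\Lambda)$ be the infimum over $p$ of the right hand side of (\ref{e:eta}) at $\beta=0$. There is then a constant $M$ such that
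\begin{equation}\label{e:eta0}
\eta_0(\Lambda)\le\frac1\Lambda+2p+\frac{\bar g(p)+M}{\Lambda^2}\quad\mbox{for all }0<p\le1 .
\end{equation}
Letting first $\Lambda\to\infty$ and then $p\to0$ shows that $\eta_0\to0$. Under G2, the choice $p=\Lambda^{-1/(1+c)}$ gives $\eta_0=O(\Lambda^{-1/(1+c)})$. Theorem \ref{th:main} now yields (i) and (ii).

Under G1, the left hand side of (\ref{e:sp}) is negative near $\beta=0^+$. At any fixed $\beta\in(0,\beta_+)$ it is positive for large $\Lambda$. Thus $\beta_\Lambda>0$ exists and tends to zero. At $\beta=\beta_\Lambda$ we have $\sigma^2/\Lambda^2=\beta\sigma^2/(\bar g-a)$. This is bounded, since $\beta\sigma^2=O(|\bar g|)$ by G3 and $|\bar g|=O(\bar g-a)$ by G1. Theorem \ref{th:main} gives (iii).

For (iv), translate both measures so that $a(0)=0$, which changes neither $\beta=\beta_\Lambda$ nor $\sigma$. Put $Q=\rme^S$. In lemma \ref{l:2} with $x_0=0$ and $p=\beta$ we have $d\le\sigma+|a(\beta)|=O(\Lambda)$. Therefore $\rme^{-\beta x}Q(x)\le Q(0)\rme^{M'|x|/\Lambda}$ for some constant $M'$. By (\ref{e:cauchy}) with $h=\Lambda$, the $j$th derivative of $\rme^{-\beta x}Q(x)$ is $O(\Lambda^{-j})Q(0)\rme^{M'|x|/\Lambda}$. Since $\Lambda\beta\to\infty$, Leibniz's rule gives, uniformly in $x$ and for $j\le4$,
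\[
Q'''(0)=\beta^3Q(0)(1+o(1)),\qquad Q^{(j)}(x)=O(\beta^j)\,Q(0)\,\rme^{2\beta|x|}.
\]

The traces in (\ref{e:exact}) are $\bar F(0)$ times the averages of $Q$ over $\nu_0$ and over the normal law with the same mean and variance. By the bound for $j=1$, both averages are $Q(0)(1+O(\beta))$. By Taylor's formula and the bound for $j=4$, they differ by $\kappa Q'''(0)/6+O(\beta^4)Q(0)$. \hfill$\square$

\medskip\noindent{\it Proof of corollary \ref{th:high}.}
Use lemma \ref{l:1} with $x_0=a(\beta)$, $h=1/\eta$ and $n=2k$, and let $x_0+X'$ be distributed according to the quadrature rule. A function with a non-negative derivative of order $2k$ lies above its Hermite interpolation polynomial at the nodes, and the rule integrates this polynomial exactly. Applying this to the hyperbolic cosine gives
\[
\E\,\rme^{|X'|/\ell}\le2\,\E\cosh(X'/\ell)\le2\,\E\cosh(X/\ell)\le2\rme .
\]
By (\ref{e:om}), both expectations in the bracket of (\ref{e:l1}) are then at most $C_k\ell^{2k}$. \hfill$\square$

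\section{Derivation of the bounds for typical energies and scales}\label{app:B}

We need the following form of the maximal inequality \cite{hl}, and include its standard proof.

\begin{lemma}\label{l:3}
Let $\phi$ be continuous and non-decreasing on $J=[u_1,u_2]$, and let $t>0$. The set of $u\in J$ for which $|\phi(u')-\phi(u)|>t|u'-u|$ for some $u'\in J$ has measure at most $2[\phi(u_2)-\phi(u_1)]/t$.
\end{lemma}

\proof
The set is open in $J$. Each of its points lies in a relatively open interval over which $\phi$ increases by more than $t$ times the length. Any compact subset is covered by finitely many such intervals, and in a minimal subcover no point belongs to more than two of them. Summing their lengths gives the bound. \hfill$\square$

\medskip\noindent{\it Proof of theorem \ref{th:energy}.}
Put $t=6K/\vep$, and let $J$ be the interval with the same centre as $I$ and three times its length. By (\ref{e:K}), $m$ increases by at most $3K|I|$ over $J$. Lemma \ref{l:3} gives a set $B\subset I$ of measure at most $\vep|I|$ such that
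\begin{equation}\label{e:lip}
|m(x)-m(E)|\le t|x-E|
\end{equation}
for $E\in I\setminus B$ and $x\in J$. If $x\notin J$, the smallest interval containing $I$ and $x$ has length at most $2|x-E|$. By (\ref{e:K}) and the monotonicity of $m$, (\ref{e:lip}) then holds for these $x$ as well.

Let $x_0=E$, $\beta=S'(E)$ and $h=\Lambda/\sqrt t$. From (\ref{e:lip}),
\[
\fl S(E+z)-S(E)-\beta z=\frac1{\Lambda^2}\int_0^z[m(E+s)-m(E)-s]\,\rmd s\le\frac{z^2}{2h^2},
\]
so that $\omega(|z|+h)\le1+z^2/h^2$.

If $w>h/2$, the theorem is trivial because the distance is at most $2$. Otherwise apply lemma \ref{l:1} with $n=3$. We have $|X|\le w$ and $|X'|\le w(1+|\xi|)$, where $\xi$ is a standard normal variable. Since $(1+|\xi|)^3\exp[(1+|\xi|)^2/4]$ has a finite expectation, (\ref{e:l1}) is at most $C(w/h)^3$. The theorem follows from (\ref{e:trn}). \hfill$\square$

\medskip
Let us also verify that (\ref{e:K6}) allows $K=6$. The function $\Psi(x)=\ln\Tr\exp[(2x\Y-\Y^2)/(2\Lambda^2)]$ is convex, with $\Psi'=m/\Lambda^2\ge0$. It is non-negative because zero is an eigenvalue. Completing the square gives $\Psi(x)\le\ln Z(p)+(x+p\Lambda^2)^2/(2\Lambda^2)$. For $x\ge E_*$ it follows that $m(x)\le\Lambda^2\Psi(2x)/x\le x+9x/2$. Together with $m\ge0$, this proves (\ref{e:K}).

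\medskip\noindent{\it Proof of theorem \ref{th:scale}.}
Translate so that $a(0)=0$, and take $x_0=0$ and $\beta=S'(0)$. A bounded set of scales has density zero, so we may assume that $\Lambda$ is large. Write $\E_\Lambda$ for the average in the probability measure proportional to $G_\Lambda(y)\mu(\rmd y)$. Then
\begin{equation}\label{e:mgf}
\E_\Lambda\rme^{zy/\Lambda^2}=\rme^{S(z)-S(0)+z^2/(2\Lambda^2)},\qquad\E_\Lambda y=\beta\Lambda^2 .
\end{equation}
By lemma \ref{l:2}, $S(z)-S(0)\le2\eta_0|z|$, where $\eta_0\to0$ by (\ref{e:eta0}). Consequently
\begin{equation}\label{e:rough}
|\beta|\le2\eta_0\quad\mbox{and}\quad\omega(r)\le4\eta_0r .
\end{equation}
Taking $z=\pm1$ in (\ref{e:mgf}) also shows that $\E_\Lambda\cosh(y/\Lambda^2)\to1$. Hence the non-decreasing function $v(\Lambda)=\E_\Lambda y^2$ is $o(\Lambda^4)$.

We first select the good scales. Put
\[
t=8/\vep,\qquad R=\sqrt t\,\Lambda,\qquad W^2=v+4R^2,
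\]
and let $\phi(u)$ be the value of $\ln W^2$ at $\Lambda=\rme^u$. This function is continuous and increasing, and $\phi(u)\le4u$ for large $u$. Call $\Lambda=\rme^u$ good if $|\phi(u')-\phi(u)|\le t|u'-u|$ whenever $|u'-u|\le1$. Lemma \ref{l:3} on $[-1,U+1]$ shows that the other scales have upper logarithmic density at most $8/t=\vep$.

Next we show that $y^2$ is concentrated at a good scale. For $|s|\le1/(2t)$ let $\Lambda_s=\Lambda(1-s)^{-1/2}$, so that $|\ln(\Lambda_s/\Lambda)|\le|s|$. Both terms of $W^2$ are non-decreasing in $\Lambda$, and therefore
\[
|v(\Lambda_s)-v|\le W^2(\rme^{t|s|}-1)\le2t|s|W^2 .
\]
The derivative of $\ln\E_\Lambda\exp[s(y^2-v)/(2\Lambda^2)]$ with respect to $s$ equals $[v(\Lambda_s)-v]/(2\Lambda^2)$. The logarithm itself is thus at most $ts^2W^2/(2\Lambda^2)$. The values $s=\pm\Lambda/(W\sqrt t)$ are allowed because $W\ge2R$, and they give
\begin{equation}\label{e:y2}
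\E_\Lambda\exp\frac{|y^2-v|}{2WR}\le2\rme^{1/2}.
\end{equation}

We now pass from $y^2$ to $y$. If $|y|+\sqrt v\ge W/2$, then $\bigl||y|-\sqrt v\bigr|\le2|y^2-v|/W$. Otherwise $v<W^2/4$, which forces $W<4R$ and hence $\bigl||y|-\sqrt v\bigr|<2R$. In both cases, with $y_-=\max\{-y,0\}$,
\[
|y-\sqrt v|\le2|y^2-v|/W+2R+2y_- .
\]
For $\Lambda\ge1$ we have $\E_\Lambda\rme^{y_-}\le1+Z(1)/\int\rme^{-y^2/2}\rmd\mu$. By Jensen's inequality, $\E_\Lambda\rme^{y_-/(2R)}\le2$ for large $\Lambda$. The Cauchy--Schwarz inequality and (\ref{e:y2}) now give $\E_\Lambda\rme^{|y-\sqrt v|/(8R)}\le(4\rme)^{1/2}\le4$. Jensen's inequality then gives $\rme^{|\beta\Lambda^2-\sqrt v|/(8R)}\le4$, and so
\[
\E_\Lambda\rme^{|y-\beta\Lambda^2|/(8R)}\le16 .
\]

Finally, put $h=\Lambda^2/(16R)=\Lambda/(16\sqrt t)$. By (\ref{e:mgf}), the last bound implies $\omega(2h)\le\ln16$. Using this for $|z|\le h$ and (\ref{e:rough}) for $|z|\ge h$, we get $\omega(|z|+h)\le\ln16+8\eta_0|z|$ for all $z$. Lemma \ref{l:1} yields, for large good $\Lambda$,
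\[
\Err(\beta,\Lambda)\le Ct^{3/2}\Lambda^{-3}\left(\E\bigl[|X|^3\rme^{8\eta_0|X|}\bigr]+\E\bigl[|X'|^3\rme^{8\eta_0|X'|}\bigr]\right).
\]
Both $\beta$ and $\eta_0$ tend to zero. By B2 and dominated convergence, the two expectations tend to the third absolute moments of $\nu_0$ and of the corresponding normal law. These are at most $C\ell(0)^3$. \hfill$\square$

\section{Derivation of the lower bounds}\label{app:C}

All four parts of theorem \ref{th:opt} rest on the fact that the logarithm of a Gaussian has vanishing third differences. Write
\[
f_\Lambda(y)=G_\Lambda(y)\,\rme^{\chi_\Lambda(y/\Lambda^2)},\qquad\chi_\Lambda(u)=\ln\int\rme^{ux-x^2/(2\Lambda^2)}\nu(\rmd x).
\]
As $(u,1/\Lambda)\to(0,0)$, we have $\chi_\Lambda(u)\to0$ and $\chi_\Lambda'''(u)\to\kappa$. Choose $0<\delta_0\le1$ with $|\kappa|\delta_0^3\le16$ such that $|\chi_\Lambda(u)|\le1$ and $|\chi_\Lambda'''(u)|\ge|\kappa|/2$ whenever $|u|\le4\delta_0$ and $1/\Lambda\le\delta_0$.

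Suppose that $\Lambda\le R\le\delta_0\Lambda^2$, and that four eigenvalues within distance $4R$ of $E$ form an arithmetic progression with step $R$. Let $P_1,\ldots,P_4$ be the probabilities of their eigenspaces in the ensemble $f_\Lambda(\ham-E)$. Let $Q_1,\ldots,Q_4$ be the probabilities in any Gaussian ensemble.

The third difference of $\ln(P_j/Q_j)$ equals $(R/\Lambda^2)^3\chi_\Lambda'''(u)$ for some $|u|\le4\delta_0$. The absolute values of its coefficients add up to $8$, so $|\ln(P_j/Q_j)|\ge|\kappa|(R/\Lambda^2)^3/16$ for some $j$. Since $|\rme^z-1|\ge\min\{|z|,1\}/2$ for real $z$, we obtain
\begin{equation}\label{e:four}
\sum_{j=1}^4|P_j-Q_j|\ge\frac{|\kappa|}{32}\left(\frac R{\Lambda^2}\right)^3\min_jP_j .
\end{equation}
The trace norm distance is the sum of $|P-Q|$ over all eigenspaces. It only remains to bound the $P_j$ from below in each example.

\medskip\noindent{\it Part (i).}
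Take $R=\lceil\Lambda\rceil$ and split the $4R$ lowest levels into $R$ progressions with step $R$. We have $\Tr f_\Lambda(\ham)\le1+G_\Lambda(0)\le2$. Each of these levels therefore has probability at least $G_\Lambda(8\Lambda)/(2\rme)$, which is a constant times $1/\Lambda$. Summing (\ref{e:four}) over the progressions proves (i).

\medskip\noindent{\it Part (ii).}
Let $R=\sqrt t\Lambda$, so that $R\le\delta_0\Lambda^2$ if $\delta\le\delta_0$. Take the eigenvalues $jR$, $j=1,\ldots,4$, with multiplicities $n_j=\lceil\rme^{j^2t/2}\rceil$. The spectrum has diameter $3R$, and hence $\sigma\le3R/2$.

For $0\le E\le\Lambda^2/R$, each weight $n_j\exp[-(jR-E)^2/(2\Lambda^2)]$ lies between $\rme^{-1/2}$ and $2\rme^4$. Since $|\chi_\Lambda|\le1$, all $P_j$ exceed a positive absolute constant. These energies form a fraction $1/(4t)$ of $[0,4R]$, and (\ref{e:four}) proves (ii).

\medskip\noindent{\it Parts (iii) and (iv).}
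Let $\Lambda_k=10^k$ for $k\ge1$. Put $t_k=t$ for (iii) and $t_k=\Lambda_k^{2c/(1+c)}$ for (iv), and define
\[
R_k=\sqrt{t_k}\,\Lambda_k,\qquad M_k=\exp[10(t_1+\cdots+t_{k-1})].
\]
The spectrum consists of clusters. Cluster $k$ has the eigenvalues $jR_k$, $j=1,\ldots,4$, with multiplicities $\lceil M_k\rme^{j^2t_k/2}\rceil$.

Let $k$ be large and $\rme^{-1/t_k}\Lambda_k\le\Lambda\le\Lambda_k$. Then $\Lambda\le R_k\le\delta_0\Lambda^2$ and $1\le\Lambda_k^2/\Lambda^2\le1+7/t_k$. Give each eigenvector of energy $y$ the weight $f_\Lambda(y)/G_\Lambda(0)$. This weight is always at most $1$, and it is at most $\exp[-y^2/(4\Lambda_k^2)]$ for $y\ge4w$. The total weights can be estimated as follows.
\begin{itemize}
\item Each eigenspace of cluster $k$ has a weight between $\rme^{-57}M_k$ and $2\rme M_k$.
\item The earlier clusters together weigh at most $\sum_{l<k}8M_l\rme^{8t_l}\le8\rme^{-2}\sum_{l<k}M_{l+1}\le2M_k$.
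\item For $i\ge1$, cluster $k+i$ weighs at most $8M_k\exp[t_{k+i}(10i+8-100^i/4)]\le8M_k\rme^{-7i}$.
\end{itemize}
The four probabilities of cluster $k$ thus exceed a positive absolute constant. For a suitable $\delta$, (\ref{e:four}) gives $\Dist(0,\Lambda)\ge\delta t_k^{3/2}\Lambda^{-3}$.

In case (iii) the multiplicities grow polynomially in the energy, so B1 holds. The intervals $[\rme^{-1/t}\Lambda_k,\Lambda_k]$ have logarithmic density $1/(t\ln10)$, as claimed.

In case (iv) we have $t_k^{3/2}\Lambda_k^{-3}=\Lambda_k^{-3/(1+c)}$, and it remains to check the conditions. Put $\alpha=2c/(1+2c)<1$, so that $t_k=R_k^\alpha$. The $t_k$ grow geometrically, and hence the logarithm of the multiplicity of an eigenvalue $y$ is at most $My^\alpha$ for some constant $M$. This gives B1 and, as $\beta\to0^+$,
\[
\ln Z(\beta)\le\sup_{y>0}\,(My^\alpha-\beta y/2)+\ln\sum_{k,j}\rme^{-\beta jR_k/2}=O(\beta^{-2c}).
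\]
Since $\bar g=-(\ln Z)'$ is decreasing, $\beta\bar g(\beta)/2\le\ln Z(\beta/2)-\ln Z(\beta)=O(\beta^{-2c})$, which is G2. Finally, $Z(\beta)\to\infty$ as $\beta\to0^+$, so $\bar g(\beta)\to\infty$ and G1 holds. This completes the proof of theorem \ref{th:opt}.

\end{document}
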